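# A computer-free proof of Taniguchi's 38 forbidden subgraphs theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taniguchi proved, with the help of several computer searches, that the slim $\{H_2,H_3,H_5\}$-line graphs have 38 minimal forbidden induced subgraphs. We give a short proof by hand, which also derives the list. It uses two classical results: Beineke's characterization of line graphs and Seinsche's theorem on $P_4$-free graphs.

## 1. Introduction

Graphs are finite and simple. "Contains" and "free" refer to induced subgraphs. We write $+$ for disjoint union and $\vee$ for join.

A *Hoffman graph* [12] has slim and fat vertices. The fat vertices are pairwise nonadjacent, and each has a slim neighbour. A Hoffman graph is the *sum* of a family of induced Hoffman subgraphs if:

- their slim vertex sets partition its slim vertex set;
- each summand contains all fat neighbours of its slim vertices;
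- two slim vertices in different summands have exactly one common fat neighbour if they are adjacent, and none otherwise.

The Hoffman graph $H_2$ is one slim vertex with two fat neighbours. Each of $H_3$ and $H_5$ has one fat vertex, adjacent to all slim vertices. Their slim vertices induce $2K_1$ and $K_2+K_1$, respectively.

Let $\mathcal L$ be the class of *slim $\{H_2,H_3,H_5\}$-line graphs*: the graphs induced on sets of slim vertices in sums of copies of $H_2,H_3,H_5$. They have smallest eigenvalue at least $-1-\sqrt2$ [12].

**Theorem.** *The minimal graphs not in $\mathcal L$ are exactly the 38 graphs of the list $\mathcal F$ in Section 2. There are $2,28,7,1$ of them on $5,6,7,8$ vertices, respectively.*

This is the main theorem of Taniguchi [11]. His list (Figure 2 there) is the result of enumerating all minimal graphs outside $\mathcal L$ with at most eight vertices. We determine that set independently and show that there are no larger ones. We describe the graphs by formulas rather than by his numbering.

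**Previous work.** The proof in [11] uses the uniqueness of strict covers for connected members of $\mathcal L$ of order at least eight [10], which has a computer-checked base case. It also uses a computer enumeration through order nine, three further computer-verified lemmas, and a computer-generated table. Furuya, Kubota, Taniguchi and Yoshino [5] shortened and generalized the inductive part of the uniqueness theorem. The survey [8] reports the 38 graphs as found by computer, and I know of no other proof of the Theorem. For the smaller class of generalized line graphs there are 31 minimal forbidden subgraphs [3], and later proofs of that result appear in [4] and [2].

**What is new.** The proof below needs no computer, no uniqueness of covers, no gluing of covers, and no results on generalized line graphs. We contract the maximal disconnected modules and show that the quotient is an ordinary line graph. Unless the quotient is complete, the contracted modules then correspond to pendant edges and induce $2K_1$ or $K_2+K_1$.

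Contracting modules goes back to Gallai [6]. Examining a vertex that distinguishes two twins is a standard device in the study of prime graphs (see, for example, [7]). Cuypers [2] uses a related identification of twins, and the graphs in (F1) and (F2) below occur in his $E_6$ family.

### Terminology and the two cited results

A vertex *distinguishes* two other vertices if it is adjacent to exactly one of them. A *module* is a vertex set no two members of which are distinguished by a vertex outside it. A module is *disconnected* if it induces a disconnected graph. An *anticomponent* is the vertex set of a component of the complement. A vertex is *universal* if it is adjacent to all others.

The *claw* is $K_{1,3}$, and $P_k$ is the path on $k$ vertices. The graph $P[Y_1,\dots,Y_k]$ is obtained from $Y_1+\dots+Y_k$ by joining $Y_j$ completely to $Y_{j+1}$ for each $j<k$.

**Seinsche's theorem [9].** *In a $P_4$-free graph, every anticomponent with at least two vertices induces a disconnected graph.*

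**Beineke's theorem [1].** *The minimal graphs that are not line graphs are the claw, $K_3\vee2K_1$, $(K_2+K_1)\vee2K_1$, and six graphs of order six:*
$$K_1\vee C_5,\quad K_2\vee2K_2,\quad P_6^2,\quad P[K_1,K_1,K_2,K_1,K_1],\quad P[K_2,K_2,K_1,K_1],\quad C_5^+.$$
Here $P_6^2$ is the square of $P_6$, and $C_5^+$ is $C_5$ with one vertex replaced by two adjacent copies.

## 2. The list

Put
$$\mathcal X=\{3K_1,\ K_3+K_1,\ 2K_2,\ P_4\}.$$
Each member of $\mathcal X$ has a connected complement.

We use five *frames*. Each is a graph on $\{a,b,c\}$ with a specified subset $S_i$. Subsets are written as words.

| $i$ | edges of the frame | $S_i$ | $\Phi_i(2K_1)$ |
|---|---|---|---|
| 1 | $ab,\ bc$ | $a$ | chair |
| 2 | $ab,\ ac$ | $ab$ | dart |
| 3 | $ab,\ ac,\ bc$ | $abc$ | $K_3\vee2K_1$ |
| 4 | $ab$ | $abc$ | $(K_2+K_1)\vee2K_1$ |
| 5 | $ab,\ ac,\ bc$ | $a$ | cricket |

For a graph $Y$, let $\Phi_i(Y)$ consist of frame $i$, a disjoint copy of $Y$, and all edges between $Y$ and $S_i$. In $\Phi_i(2K_1)$, call the two added vertices $x,y$. For $S\subseteq\{a,b,c\}$, let $\Psi_i(S)$ be $\Phi_i(2K_1)$ with one more vertex $z$, whose neighbourhood is $S\cup\{x\}$.

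The list $\mathcal F$ consists of the following $6+13+7+4+2+2+4=38$ graphs.

- **(F1)** The six Beineke graphs of order six.
- **(F2)** $\Psi_1(S)$ for $S=\emptyset,c,ab,abc$; $\ \Psi_2(S)$ for $S=a,ac,abc$; $\ \Psi_3(S)$ for $S=\emptyset,a,ab$; $\ \Psi_4(S)$ for $S=c,ab,ac$.
- **(F3)** $\Phi_i(3K_1)$ and $\Phi_i(K_3+K_1)$ for $i=1,2,3$, and $\Phi_1(2K_2)$.
- **(F4)** $2K_1\vee X$ for $X\in\mathcal X$.
- **(F5)** The *banner* $P[K_1,2K_1,K_1,K_1]$, which is a 4-cycle with a pendant vertex, and $J=P[2K_1,K_2,K_1,K_1]$.
- **(F6)** $K_2\vee4K_1$ and $K_2\vee(K_3+2K_1)$.
- **(F7)** $K_1\vee Z$ for $Z=5K_1,\ K_3+3K_1,\ 2K_3+K_1,\ 3K_2$.

Note that
$$\Psi_2(a)=K_1\vee(P_4+K_1),\qquad \Psi_3(ab)=K_2\vee P_4. \tag{1}$$
The graph $\Phi_1(P_4)$ contains the first of these, and $\Phi_2(X)$ and $\Phi_3(X)$ contain $K_2\vee X$. Together with (F1) and (F3), this gives:
$$\text{an $\mathcal F$-free graph contains no $\Phi_i(X)$ with $i\le3$ and $X\in\mathcal X$.} \tag{2}$$

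## 3. The class in terms of ordinary graphs

Call a graph *tame* if it is a join of copies of $K_1$, $2K_1$ and $K_2+K_1$. The only disconnected tame graphs are $2K_1$ and $K_2+K_1$.

**Lemma 1.** *A graph is tame if and only if it is $\mathcal X$-free.*

*Proof.* In the complement, the assertion is that all components are paths on at most three vertices if and only if there is no induced $K_3$, $K_{1,3}$, $C_4$ or $P_4$. This holds because a connected graph of order at least four contains a connected graph of order four. ∎

A *model* of $G$ is a graph $R$ together with a partition of $V(G)$ into sets $V_e$, $e\in E(R)$, such that:

- for $e\ne f$, all edges between $V_e$ and $V_f$ are present if $e$ and $f$ meet, and none are present otherwise;
- each $V_e$ is a single vertex, or else $e$ is a pendant edge and $V_e$ induces $2K_1$ or $K_2+K_1$.

The sets of the second kind are *petals*. They are pairwise disjoint modules.

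Allowing any tame graph on a pendant edge gives the same class of graphs. Indeed, the edge can be *split* into several pendant edges at the same vertex, one for each factor of the join.

**Lemma 2.** *A graph belongs to $\mathcal L$ if and only if it has a model.*

*Proof.* Given a sum, take its fat vertices as vertices of $R$. Represent each summand $H_2$ by an edge between its two fat vertices. Represent each summand $H_3$ or $H_5$ by an edge from its fat vertex to a new leaf. By the definition of a sum, $R$ is simple and gives a model of the graph on all slim vertices. Having a model passes to induced subgraphs: delete the edges whose sets become empty, and split an edge whose petal becomes $K_2$.

Conversely, take a model. Discard the isolated vertices of $R$ and one leaf of each edge carrying a petal. Make each remaining vertex $u$ a fat vertex, adjacent to all $V_e$ with $u\in e$. The result is a sum of copies of $H_2,H_3,H_5$ whose slim vertices induce $G$. ∎

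In particular, $\mathcal L$ is closed under disjoint unions. For tame $Y,Y'$, it contains
$$Y,\qquad K_1\vee(Y+Y'),\qquad K_2\vee(Y+K_1),\qquad \Phi_1(Y),\quad\Phi_2(Y),\quad\Phi_3(Y). \tag{3}$$
For $R$ take, respectively, $K_2$, $P_4$, a triangle with a pendant edge, $P_5$, the chair, and $K_{1,4}$.

## 4. Every $\mathcal F$-free graph belongs to $\mathcal L$

**Lemma 3.** *An $\mathcal F$-free graph $Q$ with no disconnected module is a line graph.*

*Proof.* We use the following observation.

> $(*)$ Suppose a vertex $z$ outside a claw is adjacent to exactly one or exactly two of its leaves. If $z$ is not adjacent to the centre, the five vertices induce a chair or a banner, respectively. If it is, they induce a cricket or a dart, respectively.

We show, for $i=1,\dots,5$ in turn, that $Q$ contains no $\Phi_i(2K_1)$. Suppose it contains one, and fix its frame. Let $W$ be the set of vertices outside the frame whose neighbourhood in the frame is $S_i$.

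The graph $Q[W]$ is $P_4$-free, since a $P_4$ together with $a,b$ would induce a graph in (1). It is not complete, so it has an anticomponent $M$ with at least two vertices. By Seinsche's theorem $Q[M]$ is disconnected, so $M$ is not a module of $Q$.

Choose $z\notin M$ with both a neighbour and a non-neighbour in $M$. Since the complement of $Q[M]$ is connected, there are nonadjacent $x,y\in M$ with $z\sim x$ and $z\not\sim y$. The vertex $z$ is not in the frame. Nor is it in $W$, because $W\setminus M$ is completely joined to $M$. Hence $a,b,c,x,y,z$ induce $\Psi_i(S)$ for some $S\ne S_i$.

Up to symmetries of the frames, the only cases not listed in (F2) are the following.

| $i$ | $S$ | vertices | induced graph |
|---|---|---|---|
| 1 | $b$ or $bc$ | $a,x,z,b,y$ | banner |
| 1 | $ac$ | $a,b,c,z,y$ | banner |
| 2 or 5 | $a\notin S$ | $a,x,y,c,z$ | chair or banner, by $(*)$ |
| 4 | $\emptyset$ or $a$ | $x,b,y,c,z$ | banner |
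| 5 | $ac$ or $abc$ | $a,x,y,c,z$ | dart, by $(*)$ |

Each outcome is in $\mathcal F$ or was excluded for a smaller $i$. Thus $Q$ contains no $\Phi_i(2K_1)$.

The leaves of a claw in $Q$ cannot form a module, so $(*)$ now shows that $Q$ is claw-free. The other eight Beineke graphs are $\Phi_3(2K_1)$, $\Phi_4(2K_1)$ and those in (F1). Hence $Q$ is a line graph. ∎

**Proposition 4.** *Every $\mathcal F$-free graph $G$ belongs to $\mathcal L$.*

*Proof.* We may assume that $G$ is connected.

Suppose two disconnected modules $A,B$ intersect and neither contains the other. Then $A\cup B$ is a module. For all $p\in A\setminus B$, $q\in B\setminus A$ and $r\in A\cap B$,
$$p\sim r\iff p\sim q\iff r\sim q.$$
So either all edges between these three sets are present or none are. Since $A$ is disconnected, none are, and $A\cup B$ is disconnected. It follows that the maximal disconnected modules are pairwise disjoint.

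Partition $V(G)$ into these modules and single vertices. Let $Q$ be induced by one representative of each part, and let $M_v$ be the part containing $v\in V(Q)$. Then $Q$ is connected and $\mathcal F$-free. It has no disconnected module, because the union of the corresponding parts would be a disconnected module of $G$ lying in no single part.

**Case 1: $Q$ contains $P_4$.**

By Lemma 3, $Q$ is the line graph of a connected graph $R$. We show that the sets $M_v$ form a model. Let $v=uw$ be an edge of $R$ with $|M_v|>1$, and choose nonadjacent $x,y\in M_v$. The vertex $v$ is not universal in $Q$, since otherwise $G$ would contain $2K_1\vee P_4$.

*The edge $v$ is pendant.* Suppose not. Let $T$ be the set of vertices of $R-\{u,w\}$ adjacent to $u$ or $w$. Both $u$ and $w$ have a neighbour in $T$. Since $Q$ is connected and $v$ is not universal, some edge $e$ of $R-\{u,w\}$ meets $T$.

Every such edge $e$ contains $T$. To see this, say $t\in e$ is adjacent to $u$. If $w$ had a neighbour $r\in T\setminus e$, then $wr,\ v,\ ut,\ e$ would be an induced path in $Q$. Replacing $v$ by $x,y$ would give a banner. So all neighbours of $w$ in $T$ lie in $e$. There is at least one, so the same argument applies with $u$ and $w$ exchanged.

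Thus $|T|\le2$. If $|T|=2$, no edge leaves $\{u,w\}\cup T$, so $R$ has four vertices. This is impossible, as the line graph $K_{2,2,2}$ of $K_4$ is $P_4$-free.

Hence $T=\{t\}$, and $ut,wt$ are edges. Since $Q-v$ is not complete, the connected graph $R-\{u,w\}$ has an edge avoiding $t$. It therefore has edges $ts$ and $ss'$ with $s'\ne t$. Now $x,y,ut,wt,ts,ss'$ induce $J$, a contradiction.

*The set $M_v$ induces $2K_1$ or $K_2+K_1$.* As $v$ is pendant, its neighbourhood $N$ in $Q$ is a clique. Some $p\in N$ is not universal, since otherwise $V(Q)\setminus N$ would be a disconnected module. Take an induced path $p,q,r$ in $Q$. Then $r\notin N\cup\{v\}$, and so $q\neq v$.

The set $M_v\cup\{p,q,r\}$ induces $\Phi_1(G[M_v])$ if $q\notin N$, and $\Phi_2(G[M_v])$ if $q\in N$. By (2) and Lemma 1, $G[M_v]$ is tame. It is also disconnected, which proves the claim. So $G$ has a model.

**Case 2: $Q$ is $P_4$-free.**

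Anticomponents are modules, so Seinsche's theorem shows that $Q$ is complete. Thus $G$ is the join of its parts. If all parts are tame, so is $G$.

Otherwise some part induces a disconnected graph $M$ containing a member $X$ of $\mathcal X$. Since $G$ contains neither $2K_1\vee X$ nor $\Phi_3(X)=K_3\vee X$, we have $G=K_2\vee M$ or $G=K_1\vee M$.

*Suppose $G=K_2\vee M$.* By (F1) and (1), $M$ contains neither $2K_2$ nor $P_4$. Being disconnected and $2K_2$-free, it has an isolated vertex, say $M=Y+K_1$. By (F6), $Y$ contains neither $3K_1$ nor $K_3+K_1$. So $Y$ is tame, and $G\in\mathcal L$ by (3).

*Suppose $G=K_1\vee M$.* Let $D_1,\dots,D_k$ be the components of $M$, in nonincreasing order of size. Each is $P_4$-free by (1).

Each is in fact tame. A copy of $X'\in\mathcal X$ in $D_j$ would lie in one anticomponent of $D_j$, and by Seinsche's theorem this anticomponent is not all of $D_j$. Then $D_j$ would contain $K_1\vee X'$, and $G$ would contain $K_1\vee((K_1\vee X')+K_1)=\Phi_2(X')$, contrary to (2).

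By (F7), we have $k\le4$, and $D_j=K_1$ for $j\ge3$. Also by (F7), $M$ contains no $Z+Z'+K_1$ with $Z,Z'\in\{K_3,2K_1\}$. Every graph of order at least three contains $K_3$ or $2K_1$. Hence $|D_2|\le2$ if $k=3$, and $|D_1|\le2$ if $k=4$. For $k=2,3,4$, respectively, write
$$M=D_1+D_2,\qquad M=D_1+(D_2+K_1),\qquad M=(D_1+K_1)+(D_2+K_1).$$
In each case $M$ is a disjoint union of two tame graphs, so $G\in\mathcal L$ by (3). ∎

## 5. No member of $\mathcal F$ belongs to $\mathcal L$

Call a module *small* if it induces $2K_1$ or $K_2+K_1$. Small modules are easy to locate: each consists of a nonadjacent pair distinguished by at most one vertex, together with that vertex if there is one.

Fix a model of a graph $G$. The *cell* at $u\in V(R)$ is the union of the sets $V_e$ with $u\in e$. It is tame, and any two nonadjacent vertices in it share a petal. We need four facts.

**(N1)** *If $G[U]$ is not a line graph, then some petal meets $U$ in a small module of $G[U]$.*

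Otherwise every petal meets $U$ in a clique, and splitting pendant edges shows that $G[U]$ is a line graph.

**(N2)** *If one nonadjacent pair of an induced 4-cycle shares a petal, so does the other.*

Indeed, all neighbours of a petal lie in one cell.

**(N3)** *In an induced $\Phi_i(2K_1)$ with $i\le4$, the vertices $x,y$ share a petal.*

These four graphs are not line graphs. Their only small modules are $\{x,y\}$ and, for $i=4$, the frame. Apply (N1). If it yields the frame, apply (N2) to the cycle $a,x,c,y$.

**(N4)** *Let $p,q$ be adjacent vertices lying in no petal. At most one common neighbour of $p,q$ lies outside their common cell. Every neighbour of such a vertex is adjacent to $p$ or $q$.*

Indeed, if $p,q$ correspond to edges $ut,ut'$, such a vertex corresponds to the edge $tt'$, which is not pendant.

**Proposition 5.** *No graph in $\mathcal F$ has a model.*

*Proof.* Suppose that one has a model. We treat the seven groups in turn.

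**(F1)** In each of these graphs, every nonadjacent pair is distinguished by at least two vertices. So there is no small module, contrary to (N1).

**(F2)** By (N3), $x,y$ share a petal. It contains the distinguishing vertex $z$, so it equals $\{x,y,z\}$. This is not a module, because $S\ne S_i$.

**(F3)** Write the graph as $\Phi_i(X)$. By (N3), every nonadjacent pair of $X$ shares a petal. Since the complement of $X$ is connected, all of $X$ lies in one petal. But petals are tame.

**(F4)** The graph contains a claw or $\Phi_4(2K_1)$, so by (N1) some nonadjacent pair shares a petal. By (N2), the factor $2K_1$ lies in a petal, and then so does every nonadjacent pair of $X$. This gives the same contradiction as for (F3).

**(F5)** Both graphs contain a claw, and their only small module is the displayed $2K_1$. So this is the only petal. For the banner, this contradicts (N2). In $J$, let $p,q$ be the displayed $K_2$, and let $r,s$ be the last two vertices. The cell containing the petal and $p,q$ does not contain $r$. Yet the neighbour $s$ of $r$ is adjacent to neither $p$ nor $q$, contrary to (N4).

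**(F6)** The two universal vertices lie in no petal. By (N4), their cell omits at most one vertex. It therefore contains $3K_1$ or $K_3+K_1$, and is not tame.

**(F7)** A petal avoids the universal vertex and meets two components of $Z$. Being a module, it contains both. For these four choices of $Z$, it must therefore consist of two isolated vertices of $Z$. Since petals are disjoint, in each case $Z$ has three independent vertices no two of which share a petal. With the universal vertex they form a claw, contrary to (N1). ∎

## 6. Proof of the Theorem

A minimal graph outside $\mathcal L$ contains a member of $\mathcal F$ by Proposition 4. It equals that member by Proposition 5 and Lemma 2. It remains to check that the list has no redundancy.

**Every member is minimal.** By Proposition 4, a non-minimal member would contain a smaller member. The smallest members are the banner and $K_{2,3}$, of order five. Each contains both a claw and a 4-cycle, and no member of order six contains both:

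- the graphs in (F1) are claw-free;
- the listed $\Psi_3(S)$ and $\Psi_4(S)$, and the six-vertex graphs in (F4), are $3K_1$-free;
- $\Psi_1(c)$ is a 5-cycle with a pendant vertex, and the remaining graphs are chordal.

Now delete a vertex from a member of order seven or eight. Each component of the result is one of the following:

- a complete graph;
- $\Phi_i(Y)$ with $i\le3$ and $Y$ tame;
- $K_2\vee(Y+K_1)$ with $Y\in\{K_3,\ K_2+K_1\}$;
- $K_1\vee(Y+Y')$ with $Y,Y'\in\{K_1,\ K_2,\ K_3,\ 2K_1,\ K_2+K_1\}$.

All of these lie in $\mathcal L$ by (3).

**The members are pairwise non-isomorphic.** The two of order five have different numbers of edges, and only $K_1\vee(2K_3+K_1)$ has order eight. The others have the following degree sequences.

| group | order 6 | order 7 |
|---|---|---|
| (F1) | 533333, 553333, 443322, 333311, 443331, 333322 | |
| (F2), $i=1$ | 322111, 322221, 433211, 443221 | |
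| (F2), $i=2$ | 533221, 533322, 544322 | |
| (F2), $i=3$ | 444431, 544432, 554433 | |
| (F2), $i=4$ | 433332, 444332, 443333 | |
| (F3) | 421111, 542221, 555333 | 5333211, 6544421, 6665553, 5222221 |
| (F4) | 444442, 443333, 444433 | |
| (F5) | 443221 | |
| (F6) | 552222 | 6644422 |
| (F7) | 511111 | 6333111, 6222222 |

The only coincidences are $\Psi_1(abc)$ with $J$, and $\Psi_4(ac)$ with $2K_1\vee2K_2$. In each pair, only the second graph has two vertices with the same neighbourhood. So there are $2,28,7,1$ graphs of orders $5,6,7,8$, as claimed. ∎
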